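\documentclass{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand\mc{\mathcal}
\newcommand\mf{\mathfrak}
\newcommand\mb{\mathbb}
\newcommand\mbf{\mathbf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\newcommand\red{\mathrm{red}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Fibers of resolutions of rational singularities]{A Realization Theorem for Fibers of Resolutions of Rational Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

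\begin{document}

\begin{abstract}
We prove that every complex projective scheme, with any dg structure, is the contracted locus of a resolution of isolated singularities whose structure sheaf has the same higher cohomology. We give three applications. We characterize the schemes which are fibers of resolutions of rational singularities; they include every connected reduced projective scheme whose structure sheaf has no higher cohomology, however singular it is. We determine all possible dimensions of the higher cohomology groups of the structure sheaf of such a fiber, and of its reduction. We answer the question of Mauri--Shinder on reduced fibers, by an integral fiber with $H^{1}(\mc{O})\neq 0$. We also find, for each degree, the least dimension of a singularity at which this cohomology can appear.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The main result}
Let $X$ be a complex variety with rational singularities, and let
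$$\pi:Y\to X$$
be a resolution. This paper determines which schemes occur as the fiber $F=\pi^{-1}(x)$ over a closed point. As $\pi$ is usually not flat, the equality $R\pi_{*}\mc{O}_{Y}=\mc{O}_{X}$ does not pass to $F$ by base change. Two restrictions are classical:
\begin{enumerate}
\item if $d=\dim F>0$, then $H^{d}(F,\mc{O})=H^{d}(F_{\red},\mc{O})=0$, by the argument of Artin \cite{Art} (see also \cite{AW});
\item if $F_{\red}$ has simple normal crossings, then $H^{i}(F_{\red},\mc{O})=0$ for all $i>0$, by Hodge theory (Steenbrink \cite{Ste}, and \cite[Lemma 2.5]{MS} in this generality).
\end{enumerate}
The second statement is the geometric input in the work of Mauri--Shinder on the Bondal--Orlov localization conjecture. They raised the following question.

\begin{question}[Mauri--Shinder, after Lemma 2.5 of \cite{MS}]
\label{q:MS}
Let $i>0$.
\begin{enumerate}
\item Does $H^{i}(F,\mc{O})$ vanish for the scheme-theoretic fiber?
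\item Does $H^{i}(F_{\red},\mc{O})$ vanish with no assumption on the singularities of $F_{\red}$?
\end{enumerate}
\end{question}

Burke \cite[Example 7.2]{Bur} recently answered the first part negatively, with a non-reduced fiber over a singular fivefold. We know of no earlier answer to the second part. In the direction of existence, Kapovich--Koll\'ar \cite{KK} and Koll\'ar \cite{Kol} realized normal crossing varieties as exceptional divisors of partial resolutions, and used this to construct rational singularities. We prove an existence theorem with no hypothesis on the singularities of $F$. It yields a necessary and sufficient condition to be a fiber, and a complete numerical answer to both parts of Question \ref{q:MS}.

\subsection{Definitions and the realization theorem}
We work over $\mb{C}$, with the following conventions:
\begin{itemize}
\item a resolution is a projective birational morphism from a smooth variety;
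\item a fiber is the scheme-theoretic fiber over a closed point;
\item a \emph{rational fiber} is a scheme isomorphic to a fiber of a resolution of a variety with rational singularities.
\end{itemize}
We use dg schemes in the sense of Ciocan-Fontanine--Kapranov \cite{CK}.

\begin{definition}
\label{def:dg}
A \emph{projective dg scheme} is a pair $\mbf{F}=(T,\mc{A})$, where $T$ is a projective scheme and $\mc{A}=\bigoplus_{j\geq 0}\mc{A}_{j}$ is a sheaf of graded-commutative dg $\mc{O}_{T}$-algebras, with differential of degree $-1$, such that $\mc{A}_{0}=\mc{O}_{T}$ and every $\mc{A}_{j}$ is coherent. We write
\begin{itemize}
\item $\pi_{0}(\mbf{F})\subset T$ for the closed subscheme with structure sheaf $H_{0}(\mc{A})$;
\item $H^{i}(\mbf{F},\mc{O})$ for the hypercohomology $\mb{H}^{i}(T,\mc{A})$, where $\mc{A}_{j}$ is placed in cohomological degree $-j$.
\end{itemize}
We call $\mbf{F}$ \emph{$\mc{O}$-acyclic} if $H^{0}(\mbf{F},\mc{O})=\mb{C}$ and $H^{i}(\mbf{F},\mc{O})=0$ for $i>0$. A projective scheme $F$ is regarded as the dg scheme $(F,\mc{O}_{F})$.
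\end{definition}

\begin{theorem}[Realization theorem, Theorem \ref{thm:real}]
\label{thm:introreal}
Let $\mbf{F}$ be a projective dg scheme and let $F=\pi_{0}(\mbf{F})$. There is a resolution $\pi:Y\to X$ of a normal affine variety, and a finite closed subscheme $\Sigma\subset X$, such that
\begin{enumerate}
\item $\pi^{-1}(\Sigma)\cong F$ as schemes, and $\pi$ is an isomorphism over $X-\Sigma$;
\item $H^{i}(Y,\mc{O})\cong H^{i}(\mbf{F},\mc{O})$ for all $i>0$.
\end{enumerate}
If $H^{0}(\mbf{F},\mc{O})=\mb{C}$, then $\Sigma$ is a reduced point.
\end{theorem}

The variety $Y$ is explicit. We embed $T$ in $\mb{P}^{N}$ and replace $\mc{A}$ by a free dg algebra. Then $Y$ parametrizes the dg algebra maps from it to the Koszul complex of $x_{0}^{a},\dots,x_{N}^{a}$. The exactness of this complex on $\mb{P}^{N}$ makes $Y$ smooth. Its negativity for large $a$ makes $F$ contractible, and controls the cohomology.

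\begin{remark}
The idea of using a very ample divisor to make the normal directions negative, and then contracting, comes from \cite{KK,Kol}. Their ambient variety has dimension $\dim F+1$, while ours has much larger dimension. The algebra in Section \ref{sec:3} is modeled on Haefliger's algebra for a space of sections \cite{Hae}. Its simplest case, Example \ref{ex:hyp}, is a variant of Jouanolou's device \cite{Jou}.
\end{remark}

\subsection{The characterization of rational fibers}

\begin{theorem}[Theorem \ref{thm:char}]
\label{thm:introchar}
A scheme is a rational fiber if and only if it is isomorphic to $\pi_{0}(\mbf{F})$ for an $\mc{O}$-acyclic projective dg scheme $\mbf{F}$. In this case it is the fiber over $x$ of a resolution of rational singularities which is an isomorphism away from $x$.
\end{theorem}

For two large classes of schemes the criterion needs no dg structure.

\begin{corollary}
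\label{cor:DB}
Let $F$ be a projective scheme with $H^{0}(F,\mc{O})=\mb{C}$.
\begin{enumerate}
\item If $H^{i}(F,\mc{O})=0$ for all $i>0$, then $F$ is a rational fiber.
\item The converse holds if $\dim F\leq 2$, or if $F$ has Du Bois singularities.
\end{enumerate}
\end{corollary}

\subsection{The cohomology of rational fibers}
In general the converse fails, and the next theorem measures the failure exactly.

\begin{theorem}
\label{thm:num}
Let $d\geq 2$, and let $h_{1},\dots,h_{d}$ be non-negative integers.
\begin{enumerate}
\item There is a rational fiber $F$ of dimension $d$ with $\dim H^{i}(F_{\red},\mc{O})=h_{i}$ for $1\leq i\leq d$ if and only if $h_{d}=0$.
\item There is a rational fiber $F$ of dimension $d$ with $\dim H^{i}(F,\mc{O})=h_{i}$ for $1\leq i\leq d$ if and only if $h_{d-1}=h_{d}=0$. In this case $F$ can be chosen reduced.
\end{enumerate}
If moreover $\sum h_{i}=1$, then in both cases $F$ can also be chosen irreducible, with $\mb{P}^{d}$ as the normalization of $F_{\red}$.
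\end{theorem}

\begin{example}
Let $G$ be obtained from $\mb{P}^{3}$ by pinching one tangent vector: its functions are those whose derivative along this vector is zero. Then $G$ is integral, it has one singular point, and $H^{1}(G,\mc{O})=\mb{C}$. By Proposition \ref{prop:G} it is a rational fiber. So $G$ gives a negative answer to both parts of Question \ref{q:MS} at once.
\end{example}

\subsection{Smooth targets and crepant resolutions}
Theorem \ref{thm:num} fixes the dimension of the fiber. A separate and more elementary argument treats the dimension of $X$.

\begin{theorem}
\label{thm:dim}
Let $i>0$, and let $F$ range over the fibers of resolutions of $n$-dimensional varieties $X$ with rational singularities.
\begin{enumerate}
\item $H^{i}(F_{\red},\mc{O})$ vanishes for all such $F$ if and only if $n\leq i+1$.
\item $H^{i}(F,\mc{O})$ vanishes for all such $F$ if and only if $n\leq i+2$.
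\end{enumerate}
Whenever the vanishing fails, it already fails for $X=\mb{A}^{n}$.
\end{theorem}

Thus the first part of Question \ref{q:MS} has a positive answer exactly up to dimension three, and the second exactly up to dimension two. In Proposition \ref{prop:crepant} we show that the first part also fails for crepant resolutions.

\subsection{Two questions}
The criterion of Theorem \ref{thm:introchar} asks for the existence of a dg structure. Outside the cases of Corollary \ref{cor:DB}, we do not turn it into a cohomological test on $F$ itself.

\begin{question}
Can rational fibers be recognized from their cotangent complex and their infinitesimal cohomology?
\end{question}

\begin{question}
Which schemes are fibers of resolutions of klt singularities?
\end{question}

\subsection{Plan of the paper}
Section \ref{sec:2} contains two lemmas on dg schemes. Section \ref{sec:3} constructs the variety $Y$. Theorems \ref{thm:introreal} and \ref{thm:introchar} are proved in Section \ref{sec:4}, and Corollary \ref{cor:DB} and Theorem \ref{thm:num} in Section \ref{sec:5}. The appendices contain the examples with smooth target and the crepant example.

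\section{Notations and dg Schemes}
\label{sec:2}

\subsection{Graded modules and hypercohomology}
Let $N\geq 1$, $S=\mb{C}[x_{0},\dots,x_{N}]$ and $P=\mb{P}^{N}$. Complexes are indexed homologically. The grading of a graded $S$-module $M$ is called the \emph{internal degree}, and $\widetilde{M}$ is the associated sheaf. A free generator of internal degree $e$ spans a copy of $\mc{O}_{P}(-e)$.

Let $\mc{C}$ be a complex of quasi-coherent sheaves on $P$ in degrees $\geq 0$. Its hypercohomology is computed by the \v{C}ech complex of the standard cover, which has length $N$. The two spectral sequences of this double complex show that $\mb{H}^{q}(P,\mc{C})=0$ under either of the following conditions:
\begin{align}
H^{q+n}(P,\mc{C}_{n})&=0\quad\text{for all }n;\label{eq:terms}\\
H^{q+n}(P,H_{n}(\mc{C}))&=0\quad\text{for all }n.\label{eq:homology}
\end{align}

\subsection{Free models}
By a \emph{free dg algebra} we mean the free graded-commutative $S$-algebra $A=S[V]$ on a finite set $V$, where each $v\in V$ has homological degree $|v|\geq 1$ and internal degree $e(v)\geq 0$, together with an $S$-linear derivation $d$ of homological degree $-1$ and internal degree $0$ such that $d^{2}=0$. The following is Tate's process of killing cycles \cite{Tat}.

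\begin{lemma}
\label{lem:tate}
Let $(T,\mc{A})$ be a projective dg scheme with a closed embedding $T\subset P$. There is a free dg algebra $A$ and a map of dg $\mc{O}_{P}$-algebras $\psi:\widetilde{A}\to\mc{A}$ which induces isomorphisms
$$H_{0}(\widetilde{A})\cong H_{0}(\mc{A}),\qquad \mb{H}^{q}(P,\widetilde{A})\cong\mb{H}^{q}(P,\mc{A})\quad\text{for }q\geq 0.$$
\end{lemma}
\begin{proof}
We construct, by induction on $m$, a map $\psi$ whose cone has no homology in degrees $\leq m$. For $m=0$ we take $A=S$. Given $\psi$ for $m$, the cycles of degree $m+1$ in the cone form the coherent sheaf
$$\mc{Z}=\{(z,b)\in\widetilde{A}_{m}\oplus\mc{A}_{m+1}\mid dz=0,\ \psi(z)=db\}.$$
Choose $e\geq 0$ and finitely many sections $(z,b)$ which generate $\mc{Z}(e)$. As $A_{m}$ is a free $S$-module and $N\geq 1$, each $z$ is an element of $A_{m}$ of internal degree $e$. For each section we adjoin a variable $v$ with
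$$|v|=m+1,\quad e(v)=e,\quad dv=z,\quad\psi(v)=b.$$
This does not change the cone in degrees $\leq m+1$, and all of $\mc{Z}$ now consists of boundaries.

We stop at $m=N+1$. By \eqref{eq:homology} the cone has $\mb{H}^{q}=0$ for $q\geq -1$, and both claims follow.
\end{proof}

\subsection{The dg structure on a fiber}

\begin{lemma}
\label{lem:koszul}
Let $\pi:Y\to X$ be a projective morphism of schemes of finite type such that $\mc{O}_{X}\to R\pi_{*}\mc{O}_{Y}$ is an isomorphism. Then every fiber $\pi^{-1}(x)$ is $\pi_{0}(\mbf{F})$ for an $\mc{O}$-acyclic projective dg scheme $\mbf{F}$.
\end{lemma}
\begin{proof}
We may assume that $X$ is affine. Let $f_{1},\dots,f_{r}$ generate $\mf{m}_{x}$, let $\mc{I}=\mf{m}_{x}\mc{O}_{Y}$, and let $\mc{K}$ be the Koszul dg algebra of $f_{1},\dots,f_{r}$ on $Y$. Then $R\Gamma(Y,\mc{K})$ is the Koszul complex of the same functions on $X$. So it has no cohomology in positive degrees, and its $H^{0}$ is $\mb{C}$.

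To pass to a projective scheme we use a standard subcomplex (see \cite{Ser}). For $m>r$, put
$$\mc{J}_{m}=\bigoplus_{j}\mc{I}^{m-j}\mc{K}_{j}\subset\mc{K}.$$
This is a dg ideal. It is also the part of degree $m$ in the Koszul complex of $f_{1}t,\dots,f_{r}t$ over the Rees algebra $\bigoplus_{n\geq 0}\mc{I}^{n}t^{n}$. The homology of the latter complex is finitely generated over the Rees algebra and is killed by all elements of positive degree. So it lives in finitely many degrees, and $\mc{J}_{m}$ is exact for large $m$. For such $m$, the closed subscheme $T\subset Y$ defined by $\mc{I}^{m}$ is projective, and $\mbf{F}=(T,\mc{K}/\mc{J}_{m})$ has the required properties.
\end{proof}

\section{The Variety of Maps to a Koszul Complex}
\label{sec:3}
Throughout this section we fix a free dg algebra $A=S[V]$ and an integer $a\geq 1$.

\subsection{The dg algebra $B$}
Let $\Lambda$ be the exterior $S$-algebra on $\theta_{0},\dots,\theta_{N}$, each of homological degree $1$ and internal degree $a$, with the differential
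$$\partial\theta_{r}=x_{r}^{a}.$$
It has the basis $\theta_{I}$, $I\subset\{0,\dots,N\}$. The complex of vector bundles $\widetilde{\Lambda}$ is exact, since the $x_{r}^{a}$ have no common zero on $P$.

\begin{definition}
Let $B$ be the free graded-commutative $S$-algebra on the variables
$$y_{v,I},\qquad v\in V,\quad I\subset\{0,\dots,N\},\quad |I|\leq|v|.$$
We give $y_{v,I}$
\begin{itemize}
\item the \emph{weight} $|v|$ and the \emph{Koszul degree} $|I|$;
\item the homological degree $|v|-|I|$ and the internal degree $e(v)-a|I|$.
\end{itemize}
Signs are governed by the homological degree. Let $\varphi:A\to\Lambda\otimes_{S}B$ be the map of $S$-algebras with
$$\varphi(v)=\sum_{|I|\leq|v|}\theta_{I}\otimes y_{v,I}.$$
\end{definition}

The map $\varphi$ preserves the homological and the internal degree. We define $S$-linear derivations $d'$ and $d''$ of $B$, of homological degree $-1$, by
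\begin{align}
\sum_{I}(-1)^{|I|}\theta_{I}\otimes d'y_{v,I}&=\varphi(dv),\label{eq:d1}\\
\sum_{I}(-1)^{|I|}\theta_{I}\otimes d''y_{v,I}&=-\sum_{I}\partial\theta_{I}\otimes y_{v,I}.\label{eq:d2}
\end{align}
The right sides have homological degree $|v|-1$, so they only involve $\theta_{I}$ with $|I|<|v|$. Hence these equations have unique solutions. We put $d_{B}=d'+d''$.

\begin{lemma}
\label{lem:B}
The following hold.
\begin{enumerate}
\item $d_{B}^{2}=0$.
\item $d'$ lowers the weight by one and preserves the Koszul degree, while $d''$ preserves the weight and raises the Koszul degree by one.
\item The span $B^{+}$ of the monomials of positive Koszul degree is a dg ideal, and $y_{v,\emptyset}\mapsto v$ gives an isomorphism of dg algebras $B/B^{+}\cong A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the derivation
$$D(\lambda\otimes b)=\partial\lambda\otimes b+(-1)^{|\lambda|}\lambda\otimes d_{B}b$$
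of $\Lambda\otimes_{S}B$. By \eqref{eq:d1} and \eqref{eq:d2} we have $D\varphi(v)=\varphi(dv)$ for all $v$, so $D\varphi=\varphi d$. As $D^{2}=1\otimes d_{B}^{2}$, we get
$$\sum_{I}\theta_{I}\otimes d_{B}^{2}y_{v,I}=\varphi(d^{2}v)=0.$$
Thus the derivation $d_{B}^{2}$ kills all the variables, which proves (1).

If $z\in A_{j}$, the coefficient of $\theta_{I}$ in $\varphi(z)$ has weight $j$ and Koszul degree $|I|$. Taking $z=dv$ gives (2) for $d'$. For $d''$ it is clear from \eqref{eq:d2}. In particular $B^{+}$ is a dg ideal which contains the image of $d''$. The coefficient of $\theta_{\emptyset}$ in \eqref{eq:d1} shows that $d'y_{v,\emptyset}$ is obtained from $dv$ by substituting $y_{w,\emptyset}$ for each $w\in V$. This proves (3).
\end{proof}

\subsection{The structure of $Y$}
We write $\mc{B}=\widetilde{B}$ and $\mc{B}^{+}=\widetilde{B^{+}}$, and define
$$p:Y=\Spec_{P}H_{0}(\mc{B})\to P.$$
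Setting the variables of positive homological degree to zero in $D\varphi=\varphi d$, one sees that $Y$ parametrizes the dg algebra maps $\widetilde{A}\to\widetilde{\Lambda}$. We will not use this description.

\begin{example}
\label{ex:hyp}
Let $A$ be the Koszul algebra of one form $f$ of degree $e$. Then $Y$ is the hypersurface
$$x_{0}^{a}y_{0}+\dots+x_{N}^{a}y_{N}=f$$
in the total space of $\mc{O}_{P}(e-a)^{\oplus(N+1)}$. It is smooth for every $f$, and it meets the zero section in the scheme $\{f=0\}$.
\end{example}

\begin{proposition}
\label{prop:smooth}
We have $H_{n}(\mc{B})=0$ for $n>0$, and $p$ is a Zariski locally trivial fibration in affine spaces. In particular, $Y$ is a smooth variety.
\end{proposition}
\begin{proof}
We first compute the homology of $(\mc{B},d'')$. For $v\in V$ with $|v|=j$, the variables $y_{v,I}$ span a subcomplex $W_{v}$ of $(\mc{B},d'')$. By \eqref{eq:d2}, it is the twist by $\mc{O}_{P}(-e(v))$ of
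$$\widetilde{\Lambda}_{0}^{\vee}\to\widetilde{\Lambda}_{1}^{\vee}\to\dots\to\widetilde{\Lambda}_{j}^{\vee},$$
where the last term is in degree $0$ and each map is, up to sign, the transpose of $\partial$. The bounded exact complex of vector bundles $\widetilde{\Lambda}$ is locally split. So $E_{v}=H_{0}(W_{v})$ is a vector bundle, and locally $W_{v}$ is the direct sum of $E_{v}$ and a contractible complex. In characteristic zero, a positive symmetric power of a contractible complex is a direct summand of a tensor power, and so it is contractible. Since $(\mc{B},d'')=\Sym(\bigoplus_{v}W_{v})$, its homology is the algebra
$$\Sym\Big(\bigoplus_{v\in V}E_{v}\Big),$$
placed in degree $0$.

Let $\mc{B}_{\leq j}$ be the part of weight at most $j$. By Lemma \ref{lem:B}(2), these are subcomplexes of $(\mc{B},d_{B})$. They form an exhaustive multiplicative filtration with $\mc{B}_{\leq-1}=0$, whose associated graded dg algebra is $(\mc{B},d'')$. By induction on $j$, each $\mc{B}_{\leq j}$ has homology only in degree $0$, and the sequence
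$$0\to H_{0}(\mc{B}_{\leq j-1})\to H_{0}(\mc{B}_{\leq j})\to H_{0}(\mc{B}_{\leq j}/\mc{B}_{\leq j-1})\to 0$$
is exact. Passing to the union, we get $H_{n}(\mc{B})=0$ for $n>0$, and an isomorphism of algebras
$$\operatorname{gr}H_{0}(\mc{B})\cong\Sym\Big(\bigoplus_{v\in V}E_{v}\Big).$$
Let $U\subset P$ be an affine open set on which every $E_{v}$ is free. Lift a basis of each $E_{v}$ to $H_{0}(\mc{B}_{\leq|v|})(U)$. The lifts define a filtered map from a polynomial algebra over $\mc{O}(U)$ to $H_{0}(\mc{B})(U)$. It is an isomorphism on the associated graded algebras, and therefore an isomorphism.
\end{proof}

\section{The Realization Theorem}
\label{sec:4}

\subsection{A vanishing lemma}
We keep the notations of Section \ref{sec:3}. We fix an integer $c\geq 0$ with $e(v)\leq c$ for all $v\in V$, and from now on we assume
\begin{equation}
\label{eq:a}
a>cN.
\end{equation}

\begin{lemma}
\label{lem:pos}
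For $0\leq n\leq N-1$, the sheaf $\mc{B}^{+}_{n}$ is a direct sum of line bundles $\mc{O}_{P}(t)$ with $t\geq 1$. Moreover, $\mb{H}^{q}(P,\mc{B}^{+})=0$ for all $q\geq 1$.
\end{lemma}
\begin{proof}
Consider a monomial $y_{v_{1},I_{1}}\cdots y_{v_{s},I_{s}}$ of homological degree $n\leq N-1$ and Koszul degree $k\geq 1$. Its weight is $n+k$, and every variable has weight at least one. So
$$s\leq n+k\leq Nk.$$
The monomial spans $\mc{O}_{P}(t)$ with
$$t=ak-\sum_{l=1}^{s}e(v_{l})\geq(a-cN)k\geq 1.$$
This proves the first claim. Now let $q\geq 1$. The group $H^{q+n}(P,\mc{B}^{+}_{n})$ vanishes for $n\leq N-1$ by the first claim, and for $n\geq N$ because $q+n>N$. So \eqref{eq:terms} applies.
\end{proof}

\subsection{Proof of the realization theorem}

\begin{theorem}
\label{thm:real}
Let $\mbf{F}$ be a projective dg scheme and let $F=\pi_{0}(\mbf{F})$. There is a smooth variety $Y$ and a closed embedding $F\subset Y$ with the following properties.
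\begin{enumerate}
\item The restriction map factors as
$$H^{i}(Y,\mc{O})\to H^{i}(\mbf{F},\mc{O})\to H^{i}(F,\mc{O}),$$
where the first map is bijective for $i>0$ and surjective for $i=0$.
\item $X=\Spec H^{0}(Y,\mc{O})$ is a normal affine variety, and $\pi:Y\to X$ is a resolution.
\item The closed subscheme $\Sigma\subset X$ defined by the kernel of $H^{0}(Y,\mc{O})\to H^{0}(F,\mc{O})$ is finite. We have $\pi^{-1}(\Sigma)=F$ as schemes, and $\pi$ is an isomorphism over $X-\Sigma$.
\end{enumerate}
If $H^{0}(\mbf{F},\mc{O})=\mb{C}$, then $\Sigma$ is a reduced point.
\end{theorem}
\begin{proof}
Write $\mbf{F}=(T,\mc{A})$, and embed $T$ in $P=\mb{P}^{N}$ with $N>\dim T$ and $N\geq 1$. Choose $A$ by Lemma \ref{lem:tate}, choose $a$ as in \eqref{eq:a}, and let $Y$ be the variety of Section \ref{sec:3}. It is smooth by Proposition \ref{prop:smooth}. Lemma \ref{lem:B}(3) gives an exact sequence of complexes
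\begin{equation}
\label{eq:ses}
0\to\mc{B}^{+}\to\mc{B}\to\widetilde{A}\to 0.
\end{equation}
The induced surjection of algebras $H_{0}(\mc{B})\to H_{0}(\widetilde{A})=\mc{O}_{F}$ defines a closed embedding $F\subset Y$.

As $p$ is affine and $\mc{B}$ is a resolution of $p_{*}\mc{O}_{Y}$, we have $H^{i}(Y,\mc{O})=\mb{H}^{i}(P,\mc{B})$. Now (1) follows from the long exact sequence of \eqref{eq:ses}, together with Lemmas \ref{lem:pos} and \ref{lem:tate}.

Let $y_{1},\dots,y_{m}$ be the variables of $B$ of homological degree $0$. They have positive Koszul degree, so $y_{l}$ spans a line bundle $\mc{O}_{P}(t_{l})$ with $t_{l}\geq 1$ by Lemma \ref{lem:pos}. We have
$$\mc{B}_{0}=\Sym\Big(\bigoplus_{l}\mc{O}_{P}(t_{l})\Big),$$
and $\mc{B}_{0}^{+}$ is the ideal generated by these line bundles. They are generated by the finite-dimensional space of sections $M=\bigoplus_{l}S_{t_{l}}y_{l}$. Hence $Y$ is a closed subscheme of $P\times\Spec\Sym M$, and the morphism
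$$g:Y\to\Spec\Sym M$$
is projective. By \eqref{eq:ses}, the ideal of $F$ in $Y$ is the image of $\mc{B}_{0}^{+}$. So it is generated by the global functions in $M$, that is, $F=g^{-1}(0)$ as schemes.

The Stein factorization of $g$ is $Y\xrightarrow{\pi}X\to\Spec\Sym M$. Thus $X$ is a normal affine variety, finite over $\Spec\Sym M$, and $\pi$ is projective with $\pi_{*}\mc{O}_{Y}=\mc{O}_{X}$. The ideal of $\Sigma$ contains the image of $M$ and consists of functions vanishing on $F$. Therefore $\Sigma$ is finite and $\pi^{-1}(\Sigma)=F$.

At any point of $Y-F$, one of the functions $u=x_{r}^{t_{l}}y_{l}$ does not vanish. The open set $Y_{u}=\pi^{-1}(X_{u})$ is a principal open subset of the affine scheme $p^{-1}(\{x_{r}\neq 0\})$, so it is affine. As $\pi_{*}\mc{O}_{Y}=\mc{O}_{X}$, it follows that $Y_{u}\cong X_{u}$. Since $\pi$ is surjective, it is an isomorphism over $X-\Sigma$. It is birational because $\dim F<N\leq\dim Y$. This proves (2) and (3).

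Finally, if $H^{0}(\mbf{F},\mc{O})=\mb{C}$, then $F$ is non-empty, and by (1) the image of $H^{0}(Y,\mc{O})$ in $H^{0}(F,\mc{O})$ is $\mb{C}$. So $\Sigma$ is a reduced point.
\end{proof}

\subsection{The characterization theorem}

\begin{theorem}
\label{thm:char}
For a scheme $F$ the following are equivalent:
\begin{enumerate}
\item $F$ is the fiber over $x$ of a resolution $\pi:Y\to X$, where $X$ is affine with rational singularities and $\pi$ is an isomorphism over $X-\{x\}$;
\item $F$ is a rational fiber;
\item $F$ is a fiber of a projective morphism $\pi:Y\to X$ of schemes of finite type with $R\pi_{*}\mc{O}_{Y}=\mc{O}_{X}$;
\item $F\cong\pi_{0}(\mbf{F})$ for an $\mc{O}$-acyclic projective dg scheme $\mbf{F}$.
\end{enumerate}
\end{theorem}
\begin{proof}
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ are immediate, and $(3)\Rightarrow(4)$ is Lemma \ref{lem:koszul}. Assume (4), and apply Theorem \ref{thm:real} to $\mbf{F}$. Then $\Sigma$ is a reduced point $x$, and $H^{i}(Y,\mc{O})=0$ for $i>0$. As $X$ is normal and affine, it has rational singularities. This is (1).
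\end{proof}

\section{The Cohomology of Rational Fibers}
\label{sec:5}

\subsection{The two highest degrees}
The first part of the next lemma is classical \cite{Art,AW}, and the second follows from the same argument.

\begin{lemma}
\label{lem:top}
Let $F$ be a rational fiber of dimension $d\geq 1$. Then
$$H^{d}(F,\mc{O})=H^{d}(F_{\red},\mc{O})=0.$$
If $d\geq 2$, then also $H^{d-1}(F,\mc{O})=0$.
\end{lemma}
\begin{proof}
Write $F=\pi^{-1}(x)$. After shrinking $X$, we may assume that it is affine and that all fibers have dimension at most $d$. Then $H^{d+1}(Y,-)$ vanishes on coherent sheaves, so $H^{d}(Y,-)$ is right exact. As $H^{d}(Y,\mc{O})=0$, this functor vanishes on every globally generated coherent sheaf. This applies to $\mc{O}_{F}$, to $\mc{O}_{F_{\red}}$ and to $\mc{I}=\mf{m}_{x}\mc{O}_{Y}$. For $d\geq 2$ we conclude by the exact sequence
\[0=H^{d-1}(Y,\mc{O})\to H^{d-1}(F,\mc{O})\to H^{d}(Y,\mc{I})=0.\qedhere\]
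\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:DB}]
Part (1) is Theorem \ref{thm:char} for $\mbf{F}=F$. For $\dim F\leq 2$, the converse is Lemma \ref{lem:top}. For the remaining case we use \cite[Lemma 2.5]{MS} and the remark following it: if $\pi$ is proper with $R\pi_{*}\mc{O}_{Y}=\mc{O}_{X}$, and the reduction of a fiber has Du Bois singularities, then the structure sheaf of this reduction has no higher cohomology. A Du Bois scheme is reduced, so this applies to $F$.
\end{proof}

\subsection{Pinched projective spaces}
Fix integers $1\leq i\leq d-1$. In the rest of this section $S=\mb{C}[x_{0},\dots,x_{d}]$ and $\partial_{0}=\partial/\partial x_{0}$. Choose a non-zero form $f$ of degree $i$ in $x_{1},\dots,x_{i+1}$, and put
$$J=(x_{0},x_{i+2},\dots,x_{d},f)\subset S,\qquad R=\{h\in S\mid\partial_{0}h\in J\}.$$
By the Leibniz rule, $R$ is a graded subalgebra of $S$. It contains $x_{0}^{2},x_{0}^{3},x_{1},\dots,x_{d}$. So $R$ is finitely generated,
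$$G_{d,i}=\Proj R$$
is an integral projective scheme, and $\nu:\mb{P}^{d}\to G_{d,i}$ is finite and birational.

\begin{lemma}
\label{lem:G}
We have $H^{i}(G_{d,i},\mc{O})=\mb{C}$, and $H^{j}(G_{d,i},\mc{O})=0$ for all other $j>0$.
\end{lemma}
\begin{proof}
The ideal $J$ defines a hypersurface $Z$ of degree $i$ in a linear subspace $\mb{P}^{i}\subset\mb{P}^{d}$. The sequence
$$0\to\mc{O}_{\mb{P}^{i}}(-i-1)\to\mc{O}_{\mb{P}^{i}}(-1)\to\mc{O}_{Z}(-1)\to 0$$
shows that the cohomology of $\mc{O}_{Z}(-1)$ is $\mb{C}$, in degree $i-1$. The map $S\to(S/J)(-1)$ induced by $\partial_{0}$ is $R$-linear and surjective, with kernel $R$. So we have an exact sequence
$$0\to\mc{O}_{G_{d,i}}\to\nu_{*}\mc{O}_{\mb{P}^{d}}\to\nu_{*}\mc{O}_{Z}(-1)\to 0.$$
Its first map is bijective on global sections, and the lemma follows.
\end{proof}

\begin{proposition}
\label{prop:G}
The following hold.
\begin{enumerate}
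\item There is an $\mc{O}$-acyclic projective scheme $T$ with $T_{\red}=G_{d,i}$.
\item If $i\leq d-2$, there is an $\mc{O}$-acyclic projective dg scheme $\mbf{G}$ with $\pi_{0}(\mbf{G})=G_{d,i}$. So $G_{d,i}$ is a rational fiber.
\end{enumerate}
\end{proposition}
\begin{proof}
The ideal $J$ is generated by a regular sequence of $d-i$ linear forms and one form of degree $i$. Its Koszul resolution gives an exact sequence
$$M_{1}\xrightarrow{\beta}M_{0}\xrightarrow{\alpha}J(-1)\to 0,$$
where
$$M_{0}=S(-2)^{\oplus(d-i)}\oplus S(-i-1),\qquad M_{1}=S(-3)^{\oplus\binom{d-i}{2}}\oplus S(-i-2)^{\oplus(d-i)}.$$
The line bundles $\mc{O}(-1),\dots,\mc{O}(-d)$ on $\mb{P}^{d}$ have no cohomology in any degree. Hence the same is true of $\widetilde{M}_{0}$, and of $\widetilde{M}_{1}$ if $i\leq d-2$.

Let $S'=S\oplus M_{0}$ be the trivial square-zero extension. The map
$$\delta:S'\to S(-1),\qquad\delta(h,u)=\partial_{0}h-\alpha(u),$$
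is a surjective derivation. So $R'=\ker\delta$ is a graded subalgebra of $S'$, and $\delta$ is $R'$-linear. The projection $R'\to R$ is surjective, and its kernel is the square-zero ideal $\ker\alpha$. Homogeneous lifts of $x_{0}^{2},x_{1},\dots,x_{d}$ generate a subalgebra of $R'$ over which $S'$ is finite. Hence $R'$ is finitely generated, and $T=\Proj R'$ is a projective scheme with $T_{\red}=G_{d,i}$.

For a graded $S$-module, the associated sheaf on $T$ is the direct image of the associated sheaf on $\mb{P}^{d}$ under the finite map $\mb{P}^{d}\to T$. We sheafify the exact sequences of $R'$-modules
$$0\to R'\to S'\xrightarrow{\delta}S(-1)\to 0,\qquad 0\to M_{0}\to S'\to S\to 0,$$
and obtain $H^{*}(T,\mc{O})\cong H^{*}(T,\widetilde{S'})\cong H^{*}(\mb{P}^{d},\mc{O})$. This proves (1).

For (2), let $\mc{A}_{0}=\mc{O}_{T}$, let $\mc{A}_{1}$ be the sheaf on $T$ associated with $M_{1}$, and let $\mc{A}_{j}=0$ for $j\geq 2$. The differential is induced by the $R'$-linear map
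$$M_{1}\to R',\qquad w\mapsto(0,\beta(w)).$$
Its image $\ker\alpha$ acts by zero on $M_{1}$, so the Leibniz rule holds. Thus $\mbf{G}=(T,\mc{A})$ is a projective dg scheme with $\pi_{0}(\mbf{G})=G_{d,i}$. As $\mc{A}_{1}$ has no cohomology, $H^{*}(\mbf{G},\mc{O})=H^{*}(T,\mc{O})$. So $\mbf{G}$ is $\mc{O}$-acyclic, and Theorem \ref{thm:char} applies.
\end{proof}

\begin{remark}
The variety $G_{d,d-1}$ is the reduction of a rational fiber. By Lemmas \ref{lem:top} and \ref{lem:G}, it is not itself a rational fiber.
\end{remark}

\subsection{Gluing at a point}
Let $\mbf{F}'=(T',\mc{A}')$ and $\mbf{F}''=(T'',\mc{A}'')$ be projective dg schemes, with closed points $z'\in\pi_{0}(\mbf{F}')$ and $z''\in\pi_{0}(\mbf{F}'')$. The scheme-theoretic union
$$T'\vee T''=(T'\times z'')\cup(z'\times T'')\subset T'\times T''$$
is projective, and its structure sheaf is $\mc{O}_{T'}\times_{\mb{C}}\mc{O}_{T''}$, where $\mb{C}$ is the skyscraper sheaf at $(z',z'')$. Evaluation at the two points gives maps of dg algebras $\mc{A}'\to\mb{C}$ and $\mc{A}''\to\mb{C}$. We define
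$$\mbf{F}'\vee\mbf{F}''=(T'\vee T'',\ \mc{A}'\times_{\mb{C}}\mc{A}'').$$
There is an exact sequence
$$0\to\mc{A}'\times_{\mb{C}}\mc{A}''\to\mc{A}'\oplus\mc{A}''\to\mb{C}\to 0,$$
whose last map is surjective on $\mb{H}^{0}$. It shows that
\begin{itemize}
\item $\pi_{0}(\mbf{F}'\vee\mbf{F}'')=\pi_{0}(\mbf{F}')\vee\pi_{0}(\mbf{F}'')$;
\item $H^{j}(\mbf{F}'\vee\mbf{F}'',\mc{O})=H^{j}(\mbf{F}',\mc{O})\oplus H^{j}(\mbf{F}'',\mc{O})$ for $j>0$;
\item $\mbf{F}'\vee\mbf{F}''$ is $\mc{O}$-acyclic if $\mbf{F}'$ and $\mbf{F}''$ are.
\end{itemize}
For ordinary schemes, the operation $\vee$ also commutes with reduction.

\begin{proof}[Proof of Theorem \ref{thm:num}]
The conditions are necessary by Lemma \ref{lem:top}. If all $h_{i}$ are zero, we take $F=\mb{P}^{d}$. Otherwise, assume $h_{d}=0$, and glue $h_{i}$ copies of $G_{d,i}$ for $1\leq i\leq d-1$, one after another. The result $G$ is reduced of dimension $d$, and $\dim H^{i}(G,\mc{O})=h_{i}$ for $1\leq i\leq d$ by Lemma \ref{lem:G}.

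Gluing the schemes of Proposition \ref{prop:G}(1) at the same points gives an $\mc{O}$-acyclic projective scheme with reduction $G$. It is a rational fiber by Theorem \ref{thm:char}, which proves (1). If also $h_{d-1}=0$, we glue the dg schemes of Proposition \ref{prop:G}(2) instead. Then Theorem \ref{thm:char} shows that $G$ itself is a rational fiber, which proves (2). If $\sum h_{i}=1$, then $G$ is a single $G_{d,i}$.
\end{proof}

\appendix

\section{Fibers over a Smooth Point}
We prove Theorem \ref{thm:dim} by two examples, which share the following setting. Let $U$ be the blow-up of $\Spec\mb{C}[t_{1},\dots,t_{n}]$ at the origin, with exceptional divisor $E\cong\mb{P}^{n-1}$. Suppose that polynomials $z_{1},\dots,z_{n}$ in the $t_{j}$ vanish at the origin and generate the field $\mb{C}(t_{1},\dots,t_{n})$. They define a quasi-projective birational morphism $U\to\mb{A}^{n}$. We take a projective closure over $\mb{A}^{n}$ and resolve it without changing its smooth locus \cite{Hir}. This gives a resolution
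$$\pi:Y\to\mb{A}^{n}$$
with $U\subset Y$ open. We put $F=\pi^{-1}(0)$. We will use three facts:
\begin{itemize}
\item $E$ is closed in $Y$, as it is proper;
\item $H^{j}(Y,\mc{O})=0$ for $j>0$;
\item $H^{n-1}(Y,-)$ is right exact on coherent sheaves, as all fibers have dimension at most $n-1$.
\end{itemize}
We also fix an integer $e\geq n$, so that $H^{n-1}(E,\mc{O}_{E}(-e))\neq 0$.

\begin{proposition}
\label{prop:red}
Let $n\geq 3$, and put
$$z_{n}=t_{n}(t_{1}^{e}-t_{2}^{e}),\qquad z_{j}=t_{j}z_{n}\quad(j<n).$$
Then $H^{n-2}(F_{\red},\mc{O})\neq 0$.
\end{proposition}
\begin{proof}
We recover $t_{j}=z_{j}/z_{n}$ for $j<n$, and then $t_{n}$, so the setting above applies. The scheme $F\cap U$ is the divisor of $z_{n}$. The form $z_{n}$ is squarefree of degree $e+1$, so $F_{\red}\cap U=\operatorname{div}(z_{n})-eE$. Hence the ideal $\mc{I}$ of $F_{\red}$ in $Y$ has the quotient
$$\mc{I}\otimes\mc{O}_{E}\cong\mc{O}_{U}(eE)|_{E}=\mc{O}_{E}(-e).$$
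Therefore $H^{n-2}(F_{\red},\mc{O})\cong H^{n-1}(Y,\mc{I})\neq 0$.
\end{proof}

\begin{proposition}
\label{prop:sch}
Let $n\geq 4$, and put
$$z_{1}=t_{1}^{e}t_{2},\quad z_{2}=t_{2}^{e}t_{3},\quad z_{3}=t_{1}z_{1},\quad z_{j}=t_{j}z_{1}\quad(j\geq 4).$$
Then $H^{n-3}(F,\mc{O})\neq 0$.
\end{proposition}
\begin{proof}
We recover $t_{1},t_{4},\dots,t_{n}$ as ratios, then $t_{2}$ from $z_{1}$, and $t_{3}$ from $z_{2}$. So the setting above applies. Define $\mc{K}$ by the exact sequence
$$0\to\mc{K}\to\mc{O}_{Y}^{\oplus n}\xrightarrow{(z_{1},\dots,z_{n})}\mc{O}_{Y}\to\mc{O}_{F}\to 0.$$
As $n\geq 4$, it gives $H^{n-3}(F,\mc{O})\cong H^{n-1}(Y,\mc{K})$.

Along $E$, the functions $z_{1},z_{2}$ vanish to order $e+1$, and the other $z_{j}$ to order $e+2$. So a local section $(b_{1},\dots,b_{n})$ of $\mc{K}$ satisfies
$$b_{1}|_{E}\,t_{1}^{e}t_{2}+b_{2}|_{E}\,t_{2}^{e}t_{3}=0$$
in $\mc{O}_{E}(e+1)$. Thus $b_{2}|_{E}$ is divisible by $t_{1}^{e}$, and we obtain a map
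$$\mc{K}\to\mc{O}_{E}(-e),\qquad(b_{1},\dots,b_{n})\mapsto b_{2}|_{E}/t_{1}^{e}.$$
The section $(-z_{2}/z_{1},1,0,\dots,0)$ shows that it is surjective at the generic point of $E$. Its cokernel is therefore supported in dimension at most $n-2$, and it is surjective on $H^{n-1}$. Hence $H^{n-1}(Y,\mc{K})\neq 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
We may assume that the fiber has dimension $d\geq 1$, and then $d\leq n-1$. If $n\leq i+1$ we have $i\geq d$, and if $n\leq i+2$ we have $i\geq d-1$. So Lemma \ref{lem:top} gives both vanishing statements. Propositions \ref{prop:red} and \ref{prop:sch} give non-vanishing for $n=i+2$ and $n=i+3$ respectively. For larger $n$, we multiply the source and the target by an affine space, which does not change the fiber.
\end{proof}

\section{A Crepant Example}
The ideal below is an instance of Caviglia's examples of large Castelnuovo--Mumford regularity \cite{Cav}.

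\begin{proposition}
\label{prop:crepant}
In $\mb{P}^{9}$ with coordinates $x,y,z,w,u_{1},\dots,u_{6}$, let $F$ be defined by
$$x^{3}=y^{3}=xz^{2}-yw^{2}=0.$$
Then $F$ is a fiber of a crepant resolution of a variety with rational Gorenstein singularities, and $H^{5}(F,\mc{O})\neq 0$.
\end{proposition}
\begin{proof}
Let $Q$ be the affine space of triples of cubic forms, and let $W\subset Q\times\mb{P}^{9}$ be the universal zero locus. It is a vector bundle over $\mb{P}^{9}$, and $\omega_{W}=\mc{O}_{W}(-1)$ by adjunction. The Koszul resolution gives $H^{0}(W,\mc{O})=H^{0}(Q,\mc{O})$, since $\mc{O}(-3)$, $\mc{O}(-6)$ and $\mc{O}(-9)$ have no cohomology on $\mb{P}^{9}$.

Let $Y$ be the total space of $\mc{O}_{W}(-1)$. It is smooth, and $\omega_{Y}$ is trivial. The natural map $Y\to Q\times\mb{A}^{10}$ is projective, and it is an embedding away from the zero section. So its Stein factorization $\pi:Y\to X$ is a crepant resolution, and $X$ has rational Gorenstein singularities by Grauert--Riemenschneider vanishing. In
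$$H^{0}(X,\mc{O})=\bigoplus_{k\geq 0}H^{0}(W,\mc{O}_{W}(k)),$$
the terms with $k>0$ generate the ideal of the zero section $W\subset Y$. Hence every fiber of $W\to Q$ is a fiber of $\pi$. In particular, so is $F$.

The equations of $F$ are homogeneous for the degree in $x,y$, so $\mc{O}_{F}$ splits according to this degree. The part of degree $3$ is the sheaf associated with $M\otimes\mb{C}[u_{1},\dots,u_{6}]$, where $M$ is the graded $\mb{C}[z,w]$-module with generators $m_{1}=x^{2}y$, $m_{2}=xy^{2}$ and relations
$$w^{2}m_{1}=0,\qquad z^{2}m_{1}=w^{2}m_{2},\qquad z^{2}m_{2}=0.$$
A basis of $M$ consists of the products of $1,z,w,zw$ with $m_{1},m_{2},z^{2}m_{1}$. So $M$ is finite-dimensional, and $M_{7}\neq 0$. The cohomology of this summand of $\mc{O}_{F}$ is that of $\bigoplus_{j}M_{j}\otimes\mc{O}_{\mb{P}^{5}}(-j)$, which is non-zero in degree $5$.
\end{proof}

\end{document}
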